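\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\II}{I\!I}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\title[Willmore minima in regular homotopy classes]{Willmore minima in regular homotopy classes from the normal Euler form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a sharp lower bound, in terms of the normal Euler number, for the conformally invariant Willmore energy of a closed oriented submanifold of even dimension $n$ in $\R^{2n}$. This determines the infimum of the energy in every regular homotopy class of immersed $n$-spheres, and shows that the Willmore Lagrangian sphere of Hu and Li has least energy among Lagrangian spheres. For $n\geq 6$ we also classify the case of equality.
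\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be an immersion of a closed $n$-manifold $\Sigma$ into a Euclidean space, with tracefree second fundamental form $\II^\circ$. Its Willmore energy is
\begin{equation}\label{energy}
\W(f):=\int_\Sigma |\II^\circ|^n\,dV .
\end{equation}
This integral is invariant under M\"obius transformations \cite{Chen}, and for surfaces it is $2\int|H|^2-4\pi\chi(\Sigma)$. The Willmore problem asks for the infimum of \eqref{energy} among immersions of a given topological type or, more finely, in a given regular homotopy class \cite{Kusner}.

Much is known for surfaces. The minimiser is the Veronese surface among projective planes \cite{LiYau}, and the Clifford torus among tori \cite{MN,NW}. For oriented surfaces in $\R^4$, Wintgen's inequality \cite{Wintgen} gives $\W\geq4\pi|\chi^\perp|$, where $\chi^\perp$ is the Euler number of the normal bundle. Equality holds for twistor projections of holomorphic curves \cite{Friedrich}. This solves the problem in each regular homotopy class of $2$-spheres in $\R^4$, and it makes the Whitney sphere the minimiser among Lagrangian spheres; see \cite{CU}.

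In higher dimensions sharp bounds are scarce, especially in higher codimension. Pinkall \cite{Pinkall} bounded \eqref{energy} from below by Betti numbers, Guo--Li--Wang \cite{GLW} conjectured the minimum for products of two spheres, and Ni--Wang--Xie \cite{NWX} found it among flat tori. None of this says anything about immersed spheres. There is a sharp extension of Wintgen's pointwise inequality to all dimensions \cite{GT,Lu}, but for $n>2$ the normal Euler form vanishes in its equality case. So it does not lead to a sharp bound by $\chi^\perp$.

Here we solve the problem for spheres of even dimension $n$ in $\R^{2n}$. The regular homotopy classes of such spheres are indexed by the integer $j=\chi^\perp/2$, which up to sign is the algebraic number of double points \cite{Smale,LS}. Set
\[
\lambda:=\sqrt{\frac{2n}{n-1}},\qquad w_n:=\frac{(2n)^{n/2}}{\lambda}\,|S^n| ,
\]
and let $\Phi:S^n\to\C^n$ be the Lagrangian immersion with image
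\begin{equation}\label{HL}
\big\{\,re^{i\varphi}y\ :\ y\in S^{n-1}\subset\R^n,\quad r^\lambda=\sin\lambda\varphi,\quad 0\leq\varphi\leq\pi/\lambda\,\big\}.
\end{equation}
This is the $SO(n)$-invariant sphere that Hu and Li \cite{HuLi} found as a critical point of $\W$. For $n=2$ it is the Whitney sphere. For $n>2$ it is $C^2$, but not $C^3$, at its double point, and to our knowledge it was not known to be a minimiser.

Our results are the two theorems below.

\begin{thm}\label{main}
Let $\Sigma$ be a closed connected oriented manifold of even dimension $n$, and let $f:\Sigma\to\R^{2n}$ be a $C^2$ immersion. Then
\begin{equation}\label{ineq}
\W(f)\geq \tfrac12\,w_n\,|\chi^\perp(f)| .
\end{equation}
Equality holds for $\Phi$, which has $\W=w_n$ and $|\chi^\perp|=2$. Suppose that $n\geq6$, that $\chi^\perp(f)\neq0$, and that $f$ is smooth away from its umbilic points. Then equality holds only if $f$ agrees with $\Phi$, up to reparametrisation and a M\"obius transformation.
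\end{thm}

\noindent The proof compares two conformally invariant densities. The tangent and normal data of $f$ together carry a flat connection, so the Euler form of the normal bundle is a polynomial of degree $n$ in $\II^\circ$. We find its sharp bound by $|\II^\circ|^n$, and this is Proposition \ref{alg}. In other words, we compute the comass of an invariant $n$-form on the space of tracefree symmetric matrices. For $n=4$ this comass was found by Gluck--Mackenzie--Morgan \cite{GMM} in their study of calibrated cycles in Grassmannians, and we quote their result. For $n\geq6$ we write the form as the mean of a Gaussian determinant, and estimate this in a frame adapted to the hyperplane on which $\II$ is closest to being umbilic.

\begin{thm}\label{classes}
Let $n$ be even.
\begin{enumerate}
\item The infimum of $\W$ over smooth immersions $S^n\to\R^{2n}$ in the regular homotopy class $j$ is $|j|\,w_n$.
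\item The infimum of $\W$ over smooth Lagrangian immersions $S^n\to\C^n$ is $w_n$.
\end{enumerate}
For $n\geq6$ no smooth immersion attains these values, except when $j=0$. Among $C^2$ immersions that are smooth away from their umbilic points, the value in (1) is attained exactly when $|j|\leq1$.
\end{thm}

\noindent The upper bound in (1) comes from joining $|j|$ copies of $\Phi$ at no cost in energy. In dimension two every class has a minimiser, and connected sums can be made to lose energy strictly \cite{BK}. The last part of the theorem shows that higher dimensions behave differently.

We do not treat odd $n$, where the normal Euler number vanishes, and we make no uniqueness claim for $n=4$. The corresponding problem for Lagrangian tori in $\C^2$ was recently settled by Lee and Yeon \cite{LeeYeon}.

Section \ref{prelim} collects the background. The pointwise inequality is proved in Sections \ref{setup}--\ref{six}, and the theorems are deduced in Sections \ref{sphere}--\ref{proofs}.

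\section{Notation and preliminaries}\label{prelim}

Throughout $n=2k$ and $m=n-1$, so that $\lambda^2=2n/m$.

\subsection{Conventions for second fundamental forms}

Let $V$ and $N$ be oriented Euclidean spaces of dimension $n$. A symmetric bilinear form $A:V\times V\to N$ has components $A_1,\dots,A_n$ in a positive orthonormal basis of $N$, and we view these as symmetric matrices. We put $|A|^2:=\sum_a\tr A_a^2$ and write $A^\circ$ for the tracefree part.

We call $A$ \emph{standard} if there are orthonormal bases $e_i$ of $V$ and $\nu_a$ of $N$, a number $b\geq0$, and a vector $H\in N$, such that
\begin{equation}\label{standard}
A(e_1,e_1)=\lambda b\,\nu_1+H,\qquad A(e_1,e_j)=b\,\nu_j,\qquad A(e_j,e_l)=\delta_{jl}H
\end{equation}
for $j,l\geq2$. In this case $|A^\circ|^2=2nb^2$.

\subsection{Gaussian moments}

We write $v$ for a standard Gaussian vector, $\E$ for the mean, and $\mu_{2j}:=\E v_1^{2j}=(2j-1)!!$. For a nonnegative quadratic form $q$ we write $\|q\|$ for its largest eigenvalue. If $s_j$ is the sum of the $j$th powers of the eigenvalues, then
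\begin{equation}\label{three}
\E q=s_1,\qquad \E q^2=s_1^2+2s_2,\qquad \E q^3=s_1^3+6s_1s_2+8s_3 .
\end{equation}

\begin{lem}\label{moments}
For nonnegative quadratic forms $p$ and $q$,
\[
\E[p\,q^j]\leq(\tr p+2j\|p\|)\,\E q^j,\qquad
\E q^j\leq\prod_{i=0}^{j-1}(\tr q+2i\|q\|).
\]
\end{lem}
\begin{proof}
Diagonalise $q=\sum q_iv_i^2$. The off-diagonal entries of $p$ contribute nothing, by parity. Integration by parts gives $\E[v_i^2q^j]=\E q^j+2j\,\E[q_iv_i^2q^{j-1}]$. Multiply by $p_{ii}\leq\|p\|$ and sum over $i$. The second inequality follows by taking $p=q$.
\end{proof}

\subsection{The normal Euler form}

For $v\in V$ the map $A(v,\cdot):V\to N$ has a determinant, and we define
\[
D(A):=\E\det A(v,\cdot).
\]
This is an $SO(n)$-invariant alternating multilinear function of $A_1,\dots,A_n$. Gaussian expressions for the Euler form are classical; see for example \cite{MQ}.

\begin{lem}\label{euler}
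We have $D(A)=D(A^\circ)$. For a $C^2$ immersion of a closed oriented $n$-manifold into $\R^{2n}$,
\[
\chi^\perp=\pm(2\pi)^{-k}\int_\Sigma D(\II)\,dV ,
\]
where the sign depends only on conventions.
\end{lem}
\begin{proof}
Put $\tau_{ia}:=A_a(e_i,\cdot)\in V^*$ and $\Omega_{ab}:=\sum_i\tau_{ia}\wedge\tau_{ib}$. By Wick's formula
\[
D(A)\,dV=\E\bigwedge_a\Big(\sum_i v_i\tau_{ia}\Big)=\operatorname{Pf}(\Omega).
\]
The $2$-form $\Omega_{ab}$ has matrix $[A_a,A_b]$, so it depends only on $A^\circ$. For $A=\II$ the Ricci equation identifies $\Omega$ with the normal curvature, up to sign. The Chern--Gauss--Bonnet theorem now gives the formula for smooth immersions, and the $C^2$ case follows by approximation.
\end{proof}

Since $D$ has degree $n$, the density $D(\II)\,dV$ is M\"obius invariant, up to the sign coming from orientation.

\subsection{Conformal structure equations}

We view $\R^{2n}\cup\{\infty\}$ as the projectivised light cone in $\R^{2n+1,1}$, as in \cite{Bryant,Wang}. This is the flat case of the submanifold tractor calculus of \cite{CGS}. Given a smooth immersion, choose a lift $X$ to the future light cone and an orthonormal frame $e_i$ for the metric $\langle dX,dX\rangle$, with coframe $\omega_i$. Put $E_i:=dX(e_i)$. Complete this to a frame $(X,E_i,\nu_a,Y)$, where the $E_i,\nu_a$ are orthonormal, and $X,Y$ are null, orthogonal to these, and satisfy $\langle X,Y\rangle=1$. With repeated indices summed,
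\begin{align*}
dX&=\omega_iE_i, & dE_i&=\omega_{ij}E_j+\tau_{ia}\nu_a-\omega_iY-\pi_iX,\\
dY&=\pi_iE_i+\zeta_a\nu_a, & d\nu_a&=-\tau_{ia}E_i+\theta_{ab}\nu_b-\zeta_aX .
\end{align*}
Here $\tau_{ia}=A_a(e_i,\cdot)$, where $A^\circ$ is a positive multiple of $\II^\circ$. Rescaling $X$ changes this multiple, and adding multiples of $X$ to the $\nu_a$ changes the trace of $A$ arbitrarily. Flatness gives $d\omega_j=\omega_i\wedge\omega_{ij}$, together with the Gauss, Codazzi and Ricci equations
\begin{align}
d\omega_{ij}&=\omega_{il}\wedge\omega_{lj}-\tau_{ia}\wedge\tau_{ja}-\omega_i\wedge\pi_j-\pi_i\wedge\omega_j,\label{gauss}\\
d\tau_{ia}&=\omega_{ij}\wedge\tau_{ja}+\tau_{ib}\wedge\theta_{ba}-\omega_i\wedge\zeta_a,\label{codazzi}\\
d\theta_{ab}&=\theta_{ac}\wedge\theta_{cb}-\tau_{ia}\wedge\tau_{ib}.\label{ricci}
\end{align}

\section{Minimising the Willmore energy}

Most of this section is taken up by the proof of the following inequality.

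\begin{prop}\label{alg}
For every even $n$ and every $A$,
\[
|D(A)|\leq\lambda\mu_n\Big(\frac{|A^\circ|^2}{2n}\Big)^{k}.
\]
Equality holds when $A$ is standard. If $n\geq6$, it holds in no other case.
\end{prop}

For a standard form we may take $H=0$, by Lemma \ref{euler}. Then $A(v,\cdot)$ is triangular, with determinant $\pm\lambda b^nv_1^n$. This gives the stated equality.

\subsection{Reduction to a maximiser}\label{setup}

Call $A$ \emph{normalised} if it is tracefree and $\tr A_aA_b=2\delta_{ab}$. Fix a normalised $A$ at which $D$ is largest, and write
\[
D:=D(A),\qquad R:=D/(\lambda\mu_n).
\]
Let $A'$ be any form, and let $\Gamma$ be the Gram matrix of its tracefree components. Since $D$ is alternating, we have
\begin{equation}\label{gram}
|D(A')|\leq D\sqrt{\det(\Gamma/2)}\leq D\,\big(|A'^\circ|^2/2n\big)^k .
\end{equation}
The second inequality is strict unless $\Gamma$ is scalar. So it is enough to show that $R\leq1$, and that for $n\geq6$ equality forces $A$ to be standard.

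\subsubsection{Dimensions two and four}
If $n=2$ there is only one plane of tracefree symmetric matrices, and $R=1$.

If $n=4$ these matrices form the representation $\Lambda^+\otimes\Lambda^-=\R^3\otimes\R^3$ of $SO(4)$. Up to scale this carries just one invariant $4$-form, namely the first Pontryagin form of the Grassmannian $G_3(\R^6)$. Scale it to have value $1$ on the unit $4$-vector of $\R^2\otimes\R^2$. Then its maximum on unit simple $4$-vectors is $\sqrt{3/2}$, by \cite{GMM} (see also \cite{DH}). The plane $\R^2\otimes\R^2$ consists of the block diagonal matrices with two tracefree $2\times2$ blocks. On a normalised basis of it, our form has the value $\pm\E(v_1^2+v_2^2)(v_3^2+v_4^2)=\pm4$. Hence $D=4\sqrt{3/2}=\lambda\mu_4$.

From now on $n\geq6$.

\subsubsection{An adapted frame}
For a unit vector $u\in V$, let $\ep(u)$ be the squared norm of the tracefree part of the restriction of $A$ to $u^\perp$. Choose $e_1$ to minimise this, and put $\ep:=\ep(e_1)$ and $V':=e_1^\perp$. Add a pure trace term to $A$ to get a form $\hat A$ that is tracefree on $V'$. For $y,z\in V'$ write
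\[
\alpha:=\hat A(e_1,e_1),\qquad \beta y:=\hat A(e_1,y),\qquad \gamma(y,z):=\hat A(y,z),
\]
so that $\ep=|\gamma|^2$. Define numbers $x,t$ and a quadratic form $q$ on $V'$ by
\[
|\alpha|^2=\lambda^2x,\qquad |\beta|^2=mt,\qquad q(y):=|\gamma(y,\cdot)|^2 .
\]
Here $|\beta|$ is the Hilbert--Schmidt norm, and $\tr q=\ep$. Finally let $B_1$ be the largest eigenvalue of the quadratic form $B(v):=|A(v,\cdot)|^2$ on $V$, which has trace $2n$.

\begin{lem}\label{frame}
The following hold.
\begin{enumerate}
\item $x+mt=n-\ep/2$. Also $x\leq1$ and $|\beta y|\leq|y|$, so $t\leq1$.
\item $\|q\|\leq\frac{m-1}{m}\ep$ and $\|q\|\leq\frac{\ep}{2}+\frac{m-2}{m}$.
\item $\langle\beta,\gamma(y,\cdot)\rangle=0$ for all $y\in V'$.
\item $2\leq B_1\leq n-\frac{\ep}{2}+\frac{n-2}{n}$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $A=\hat A-\langle\cdot,\cdot\rangle\alpha/n$, so $2n=|A|^2=\frac mn|\alpha|^2+2|\beta|^2+\ep$. This is the identity in (1). For a symmetric matrix $Z$, Bessel's inequality gives $\sum_a(\tr A_aZ)^2\leq2|Z^\circ|^2$. Let $y\in V'$ be a unit vector. Taking for $Z$ the matrices $e_1e_1^T$, $\frac12(e_1y^T+ye_1^T)$ and $yy^T-\frac1m\mathrm{id}_{V'}$, we get
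\[
x\leq1,\qquad|\beta y|\leq1,\qquad|\gamma(y,y)|^2\leq2(m-1)/m .
\]

The first bound in (2) holds because each component of $\gamma$ is tracefree. Let $\gamma''$ be the restriction of $\gamma$ to the complement of $y$ in $V'$. Then $2q(y)=\ep+|\gamma(y,y)|^2-|\gamma''|^2$, and $|\gamma''|^2\geq|\gamma(y,y)|^2/(m-1)$. The second bound follows.

If $e_1$ is rotated towards $y$, then the derivative of $\ep(e_1)$ is $-4\langle\beta,\gamma(y,\cdot)\rangle$. This gives (3).

The proof of (1) applies with any unit vector $u$ in place of $e_1$. It gives $B(u)=n-\ep(u)/2+\frac{n-2}{n}x(u)$, with $x(u)\leq1$. This and $\tr B=2n$ give (4).
\end{proof}

If $\ep=0$, then $\gamma=0$. The normalisation then reads $\lambda^{-2}\alpha\alpha^T+\beta\beta^T=\mathrm{id}_N$, so $A$ is standard. Thus Proposition \ref{alg} follows once we prove
\begin{equation}\label{goal}
\ep>0\quad\Longrightarrow\quad R<1 .
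\end{equation}

\subsubsection{The first variation}
Maximality enters through the next lemma. It is an instance of the first cousin principle of calibrated geometry \cite{HM}.

\begin{lem}\label{var}
Let $\tilde A$ differ from $A$ by a pure trace term, and let $u\in V$ be a unit vector. Then
\[
\E\big[\langle u,v\rangle^2\det\tilde A(v,\cdot)\big]=D\,\langle A(u,\cdot),\tilde A(u,\cdot)\rangle .
\]
\end{lem}
\begin{proof}
Put $F(v):=\det\tilde A(v,\cdot)$, $P_r:=\mathrm{id}+ruu^T$ and $A^r:=\tilde A(P_r\cdot,P_r\cdot)$. Then $D(A^r)=(1+r)\,\E F(P_rv)$. Its derivative at $r=0$ is $\E[F+\langle u,v\rangle\partial_uF]=\E[\langle u,v\rangle^2F]$. By \eqref{gram} we have $D(A^r)\leq D(|(A^r)^\circ|^2/2n)^k$, with equality at $r=0$. So the two sides have the same derivative there. The derivative of the right hand side is $D\langle A(u,\cdot),\tilde A(u,\cdot)\rangle$.
\end{proof}

\subsection{Three determinant estimates}

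Write $v=v_1e_1+v'$ with $v'\in V'$, and set
\[
h_0:=tv_1^2,\qquad h:=h_0+q(v')/m .
\]
The three estimates below will be used for small, intermediate and large $\ep$ respectively.

\begin{lem}\label{est}
\textup{(a)} We have
\begin{align*}
2\mu_nR\leq{}&\E h^k+x\,\E[v_1^2h^{k-1}]\\
&+\lambda^{-2}\,\E\big[|\beta v'|^2(h^{k-1}-h_0^{k-1})\big]+2\ep\lambda^{-2}t^{k-1}\mu_{n-4}.
\end{align*}
\textup{(b)} For $\rho>0$ put $G:=\rho(\lambda^2xv_1^2+|\beta v'|^2)+mh$. Then
\[
D\leq\rho^{-1/2}n^{-k}\,\E G^k,\qquad (mt+2x)\,D\leq\rho^{-1/2}n^{-k}\,\E[v_1^2G^k].
\]
\textup{(c)} For every $L\geq B_1$ we have $D\leq L^{-1}\prod_{j=1}^k(2+2jL/n)$.
\end{lem}
\begin{proof}
Let $F(v):=\det\hat A(v,\cdot)$, so that $D=\E F$. The first column of $\hat A(v,\cdot)$ is $c_1:=v_1\alpha+\beta v'$. The other $m$ columns form the map $v_1\beta+\gamma(v',\cdot)$, which has squared norm $mh$ by Lemma \ref{frame}(3). Subtracting a combination of these columns replaces $c_1$ by
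\[
c_2:=v_1\alpha-\gamma(v',v')/v_1 .
\]
Hadamard's inequality and the inequality of arithmetic and geometric means give
\begin{equation}\label{had}
|F|\leq Z\,h^{m/2},\qquad Z:=\min(|c_1|,|c_2|).
\end{equation}

(a) Since $m/2=k-\frac12$, we get $2|F|/\lambda\leq h^k+\lambda^{-2}Z^2h^{k-1}$. Moreover
\[
Z^2h^{k-1}\leq|c_1|^2(h^{k-1}-h_0^{k-1})+|c_2|^2h_0^{k-1}.
\]
Now take means. The cross term in $|c_1|^2$ is odd in $v_1$, and so drops out. For the term with $c_2$ use $\E\gamma(v',v')=0$ and $\E|\gamma(v',v')|^2=2\ep$.

(b) The mean of $|c_1|$ over the two signs of $v_1$ is at most $\bar c$, where $\bar c^{\,2}:=\lambda^2xv_1^2+|\beta v'|^2$. Also $\bar c\,h^{m/2}\leq\rho^{-1/2}(G/n)^k$. So \eqref{had} gives the first inequality. For the second, Lemma \ref{var} shows that $\E[v_1^2F]=(mt+2x)D$.

(c) Take $\tilde A=A$ in Lemma \ref{var}, and let $u$ be a top eigenvector of $B$. Since $|\det A(v,\cdot)|\leq(B(v)/n)^k$, we get
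\[
B_1D\leq n^{-k}\,\E[\langle u,v\rangle^2B(v)^k].
\]
Weighting by $\langle u,v\rangle^2$ turns this $\chi^2$ variable with one degree of freedom into one with three. So the last mean is the $k$th moment of a form with trace $2n+2B_1$ and largest eigenvalue $B_1$. Lemma \ref{moments} now gives (c) for $L=B_1$. The bound increases with $L$ for $L\geq2$, because $\sum_{j=1}^kjL/(n+jL)\geq\frac12+\frac25+\frac14>1$.
\end{proof}

Below we put $s:=\ep/m$ and $M_j:=\E(q/m)^j$. By Lemmas \ref{moments} and \ref{frame}(1),
\begin{equation}\label{M}
M_j\leq\mu_{2j}s^j,\qquad \E\big[|\beta v'|^2(q/m)^j\big]\leq(mt+2j)M_j .
\end{equation}

\subsection{Dimensions eight and higher}

Here we prove \eqref{goal} for $n\geq8$.

\subsubsection{The range $0<\ep\leq3$}
Expand Lemma \ref{est}(a) in powers of $q/m$. Use \eqref{M}, and use $t,x\leq1$ in all but the two leading terms. This gives
\begin{equation}\label{small}
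2R\leq t^{k-1}(t+x)+\frac{\ep}{n(n-3)}+\sum_{j=1}^ka_jd_js^j,
\end{equation}
where $a_j:=\binom kj\mu_{2j}\mu_{n-2j}/\mu_n$, $d_k:=1$, and
\[
d_j:=1+\frac{k-j}{k}+\frac{k-j}{m-2j}\cdot\frac{m(m+2j)}{n^2}\qquad(j<k).
\]
Since $(1-x)+m(1-t)=\ep/2$, the first term of \eqref{small} satisfies
\[
t^{k-1}(t+x)\leq2e^{-(k-1)(1-t)-(2-t-x)/2}=2e^{-\ep/4}\leq2-0.35\,\ep .
\]
The last step follows from convexity and $2e^{-3/4}<0.95$. It remains to show that the other terms add up to less than $0.35\,\ep$.

We have $a_j=a_{k-j}$, and $a_j$ decreases for $j\leq k/2$. So $a_j\leq a_1=k/m$ for $1\leq j<k$, while $a_k=1$. Also $d_j\leq1+(1-j/k)+(1+j/k)=3$. If $n\geq10$, then $a_jd_j\leq5/3$ and $s\leq1/3$. The other terms then total at most $\ep/70+5s/2<0.3\,\ep$.

If $n=8$, the four products $a_jd_j$ are at most $1.338$, $1.184$, $1.527$ and $1$, and $s\leq3/7$. The other terms then total at most $\ep/40+2.21\,s<0.341\,\ep$.

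\subsubsection{The range $3\leq\ep\leq2n/3$}
Use the first inequality of Lemma \ref{est}(b), with $\rho=\lambda^{-2}$. By Lemma \ref{frame}(1) we have $G/n\leq pv_1^2+w(v')$, where
\[
p:=1-\frac{\ep}{2n},\qquad w:=\frac1n\Big(q+\frac{m}{2n}|v'|^2\Big),\qquad\sigma:=\tr w=\frac{\ep}{n}+\frac{m^2}{2n^2}.
\]
By Lemma \ref{frame}(2) we have $\|w\|\leq\frac1n(\frac\ep2+1+\frac m{2n})$. This is at most $\sigma/2$, because $4n+2m\leq m^2$. So $\E w^j\leq j!\,\sigma^j$ by Lemma \ref{moments}. Let $\eta$ be an independent exponential variable, with $\E\eta^j=j!$. We conclude that $R\leq U_k$, where
\[
U_i:=\mu_{2i}^{-1}\,\E(pv_1^2+\sigma\eta)^i .
\]
Expanding the power shows that
\[
U_0=1,\qquad U_i=p^i+\frac{i}{2i-1}\,\sigma\,U_{i-1}.
\]
Now $U_k$ is a convex function of $\ep$, so it is enough to check that $U_k<1$ at the two ends of the range.

Let $n=8$. At $\ep=3$ we have $(p,\sigma)=(\frac{13}{16},\frac{97}{128})$, and the recursion gives $U_4<0.955$. At $\ep=16/3$ we have $(p,\sigma)=(\frac23,\frac{403}{384})$, and it gives $U_4<0.997$.

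Let $n\geq10$. At $\ep=3$ we have $\sigma/p<0.83$. The recursion bounds $U_i/p^i$ by $1.83$, $2.02$, $2.01$, $1.96$ for $i=1,\dots,4$, and then inductively by $2$. Thus $U_k\leq2p^k\leq2e^{-3/4}<1$. At $\ep=2n/3$ we have $p=2/3$ and $\sigma<7/6$. The recursion bounds $U_1,\dots,U_5$ by $1.84$, $1.88$, $1.62$, $1.28$, $0.97$. For $i\geq6$ it gives $U_i\leq0.09+0.64\,U_{i-1}<1$.

\subsubsection{The range $\ep\geq2n/3$}
By Lemma \ref{frame}(4) we may take $L=\kappa n$ in Lemma \ref{est}(c), with $\kappa=0.761$. So
\[
\lambda R\leq T_k:=\frac{1}{2k\kappa}\prod_{j=1}^k\frac{2+2j\kappa}{2j-1}.
\]
We find $T_4<1.48<\sqrt{16/7}$ and $T_5<1.27$. Moreover
\[
\frac{T_{k+1}}{T_k}=\frac{2k+2k(k+1)\kappa}{(k+1)(2k+1)}<1\qquad(k\geq4),
\]
because $2\kappa<1.6$ and $2k+1.6k(k+1)<(k+1)(2k+1)$ for $k\geq1$. Since $\lambda>\sqrt2$, it follows that $R<1$.

\subsection{Dimension six}\label{six}

Now $m=5$, $\lambda^2=12/5$ and $\mu_6=15$. The same three estimates apply, but the margins are smaller.

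\subsubsection{The range $0<\ep\leq3.5$}
Here $0<s\leq0.7$. Lemma \ref{est}(a) and \eqref{M} give
\begin{align*}
30R\leq{}&15t^3+9t^2s+3tM_2+M_3+x(15t^2+6ts+M_2)\\
&+\tfrac56ts(5t+2)+\tfrac5{12}(5t+4)M_2+\tfrac{25}{6}t^2s .
\end{align*}
Since $\|q\|\leq\frac45\tr q$, the power sums of the eigenvalues of $q/m$ satisfy $s_2\leq0.68s^2$ and $s_3\leq0.52s^3$. So \eqref{three} gives $M_2\leq2.36s^2$ and $M_3\leq9.24s^3$. Insert these bounds, and then substitute $x=6-5t-\frac52s$. The result is
\[
30R\leq-60t^3+\big(90-\tfrac{301}{6}s\big)t^2+\tfrac{113}{3}st+\big(\tfrac{1357}{75}-\tfrac{4441}{300}t\big)s^2+\tfrac{167}{50}s^3 .
\]
For each fixed $t\in[0,1]$, the right hand side is convex in $s\geq0$. At $s=0$ it equals $90t^2-60t^3\leq30$. At $s=0.7$ it is at most
\[
-60t^3+54.9t^2+19.12t+10.02\leq-35.1t^2+52.87t+10.02<29.94,
\]
where we used $t(t-\frac34)^2\geq0$. Hence $R<1$.

\subsubsection{The range $3.5\leq\ep\leq5.5$}
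Use the second inequality of Lemma \ref{est}(b), with $\rho=0.6$. It shows that $R<1$ provided
\begin{equation}\label{mid}
\E[v_1^2G^3]<3888\,(6-\ep/2+x).
\end{equation}
Here $G=Pv_1^2+w(v')$, with $P:=6-\ep/2+0.44x$ and $w:=q+0.6|\beta v'|^2$.

By Lemma \ref{frame}, the largest eigenvalue of $w$ is at most $\ep/2+1.2$, and the sum of the two largest is at most $\ep+1.2$. The trace of $w$ is $\ep+0.6(6-\ep/2-x)$. So the eigenvalues of $w$ are majorised by the nonnegative vector $(\ell_1,\ell_2,\ell_3,0,0)$, where
\[
(\ell_1,\ell_2,\ell_3):=\big(\ep/2+1.2,\ \ \ep/2,\ \ 0.6(4-\ep/2-x)\big).
\]
The left hand side of \eqref{mid} is a symmetric convex function of these eigenvalues. It is therefore at most its value for $w=\sum\ell_iv_{i+1}^2$, which is
\[
K:=105P^3+45P^2\,\E w+9P\,\E w^2+\E w^3 .
\]
Since $P$ and the $\ell_i$ are affine in $(\ep,x)$, the function $K$ is convex on the rectangle $[3.5,5.5]\times[0,1]$. The right hand side of \eqref{mid} is affine. So we need only check the four corners, and \eqref{three} gives the following.
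\[
\begin{array}{cc|cc|cc}
\ep&x&P&(\ell_1,\ell_2,\ell_3)&K\leq&3888(6-\ep/2+x)\\\hline
3.5&0&4.25&(2.95,\,1.75,\,1.35)&16401&16524\\
3.5&1&4.69&(2.95,\,1.75,\,0.75)&19338&20412\\
5.5&0&3.25&(3.95,\,2.75,\,0.75)&12295&12636\\
5.5&1&3.69&(3.95,\,2.75,\,0.15)&14506&16524
\end{array}
\]

\subsubsection{The range $\ep\geq5.5$}
By Lemma \ref{frame}(4) we may take $L=47/12$ in Lemma \ref{est}(c). This gives
\[
D\leq\frac{119\cdot83\cdot71}{36\cdot18\cdot47}<23.1<15\sqrt{12/5}.
\]
This completes the proof of \eqref{goal}, and so of Proposition \ref{alg}.\qed

\subsection{The invariant Lagrangian sphere}\label{sphere}

We check directly the properties of $\Phi$ that we need.

\begin{lem}\label{model}
The set \eqref{HL} is the image of a $C^2$ Lagrangian immersion $\Phi$ of $S^n$. Away from the two points mapped to $0$, it is a smooth embedding with no umbilic points. Its second fundamental form is everywhere standard, and $\W(\Phi)=w_n$. If $n>2$, then neither sheet through $0$ is a $C^3$ submanifold.
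\end{lem}
\begin{proof}
Near $\varphi=0$ the set is parametrised by
\[
y\mapsto\exp\big(i\lambda^{-1}\arcsin|y|^\lambda\big)\,y=y+i\lambda^{-1}|y|^\lambda y+O(|y|^{1+2\lambda}),\qquad y\in\R^n,
\]
and the other end is congruent to this. As $\lambda>1$, this map is $C^2$, and its second derivatives vanish at $0$. For $n>2$ we have $2<1+\lambda<3$, so the sheet is not a $C^3$ graph over $\R^n$. Since $\pi/\lambda<\pi$, there is no other double point.

Parametrise the curve $z=re^{i\varphi}$ by arclength, and let $\psi$ be the angle from $z$ to $z'$. Then $r'=\cos\psi$ and $r\varphi'=\sin\psi$, and the equation of the curve gives $\psi=\lambda\varphi$. Let $y_2,\dots,y_n$ be an orthonormal basis of $T_yS^{n-1}$. The vectors $e_1=z'y$ and $e_j=(z/r)y_j$ form an orthonormal tangent frame, and the $\nu_a=ie_a$ form a normal frame. In particular $\Phi$ is Lagrangian. Differentiating, we obtain
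\[
\II(e_1,e_1)=(\psi'+\varphi')\nu_1,\qquad\II(e_1,e_j)=\varphi'\nu_j,\qquad\II(e_j,e_l)=\delta_{jl}\varphi'\nu_1 .
\]
This is \eqref{standard} with $b=\varphi'>0$. The metric $b^2g$, where $g$ is the induced metric, is
\begin{equation}\label{mob}
d\varphi^2+\sin^2(\lambda\varphi)\,g_{S^{n-1}}.
\end{equation}
Its volume is $|S^n|/\lambda$. As $|\II^\circ|^2=2nb^2$, we get $\W(\Phi)=w_n$.
\end{proof}

\subsection{Rigidity of the standard form}

Write $\Sigma^*$ for the set \eqref{HL} with the origin removed. It is diffeomorphic to $\R\times S^{n-1}$.

\begin{prop}\label{rigid}
Let $n\geq4$, and let $f$ be a smooth immersion of a connected $n$-manifold $U$ into $\R^{2n}$. Suppose that $f$ has no umbilic points and that $\II$ is everywhere standard. Then some M\"obius transformation maps $f(U)$ into $\Sigma^*$.
\end{prop}
\begin{proof}
The line spanned by $e_1$ in \eqref{standard} is the top eigenspace of $v\mapsto|\II^\circ(v,\cdot)|^2$, so it varies smoothly. We can therefore choose local frames in the light cone with $b=1$ and $H=0$. That is,
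\[
\tau_{11}=\lambda\omega_1,\qquad\tau_{j1}=0,\qquad\tau_{1l}=\omega_l,\qquad\tau_{jl}=\delta_{jl}\omega_1 ,
\]
where here and below $j,l\geq2$. Call such frames \emph{adapted}. They form a bundle $\mathcal P\to U$ with group $O(1)\times O(n-1)$.

Put $\xi_{jl}:=\theta_{jl}-\omega_{jl}$. We have $d\omega_1=\sum_j\omega_{1j}\wedge\omega_j$, and the Codazzi equation \eqref{codazzi} becomes
\begin{align}
\delta_{jl}\,d\omega_1&=\omega_l\wedge\omega_{1j}+\omega_1\wedge\xi_{jl}-\omega_j\wedge\zeta_l,\label{c1}\\
0&=\omega_1\wedge(\lambda\omega_{1j}-\theta_{1j})-\omega_j\wedge\zeta_1,\label{c2}\\
0&=\omega_1\wedge(\lambda\theta_{1l}-2\omega_{1l}-\zeta_l)+\textstyle\sum_j\omega_j\wedge\xi_{jl},\label{c3}\\
\lambda\,d\omega_1&=\textstyle\sum_j\theta_{1j}\wedge\omega_j-\omega_1\wedge\zeta_1.\label{c4}
\end{align}
Write $\equiv$ for congruence modulo $\omega_1$. For $j\neq l$, equation \eqref{c1} gives $\omega_l\wedge\omega_{1j}\equiv\omega_j\wedge\zeta_l$. As $m\geq3$, there are functions $\kappa,p_j,r_j$ with
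\[
\omega_{1j}=\kappa\omega_j+p_j\omega_1,\qquad\zeta_j=-\kappa\omega_j+r_j\omega_1 .
\]
Then \eqref{c1} reads $\delta_{jl}\sum_{i\geq2}p_i\omega_i\equiv\xi_{jl}-p_j\omega_l+r_l\omega_j$. The cases $j=l$ show that all the $p_j$ and $r_j$ vanish. Hence $d\omega_1=0$ and $\xi_{jl}\equiv0$.

Next, \eqref{c2} gives $\zeta_1=c\,\omega_1$ for some function $c$, and $\theta_{1j}\equiv(\lambda\kappa+c)\omega_j$. The skew part of \eqref{c3} now gives $\xi_{jl}=0$, and its symmetric part gives $\lambda\theta_{1j}\equiv\kappa\omega_j$. By \eqref{c4} the $\theta_{1j}$ have no $\omega_1$ component. In summary,
\begin{gather*}
\omega_{1j}=\kappa\omega_j,\qquad\theta_{1j}=\lambda^{-1}\kappa\omega_j,\qquad\theta_{jl}=\omega_{jl},\\
\zeta_j=-\kappa\omega_j,\qquad\zeta_1=(\lambda^{-1}-\lambda)\kappa\omega_1 .
\end{gather*}
The Ricci equation \eqref{ricci} then yields
\[
d\kappa=-(\lambda^2+\kappa^2)\omega_1,\qquad
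d\omega_{jl}=\sum_{i\geq2}\omega_{ji}\wedge\omega_{il}-(1+\kappa^2/\lambda^2)\,\omega_j\wedge\omega_l .
\]
Since $n\geq3$, the Gauss equation \eqref{gauss} determines the $\pi_i$.

We have shown that $d\kappa$, and all components of the Maurer--Cartan form of an adapted frame, are linear combinations of the coframe $\omega_1,\dots,\omega_n,\omega_{jl}$ on $\mathcal P$. The coefficients are functions of $\kappa$ that do not depend on $f$. So the frame and $\kappa$ together immerse $\mathcal P$ in $O(2n+1,1)\times\R$, as an integral manifold of a fixed left invariant distribution of rank $\dim\mathcal P$.

This applies in particular to $\Sigma^*$, where $\kappa=\pm\lambda\cot\lambda\varphi$ by \eqref{mob}. There $\kappa$ is proper and takes every real value. So the adapted frames of $\Sigma^*$ form a closed integral manifold whose left translates cover $O(2n+1,1)\times\R$. Any component of $\mathcal P$ therefore lies in one of these translates. Such a component projects onto $U$, and the result follows.
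\end{proof}

\subsection{The least energy in each class}\label{proofs}

\begin{proof}[Proof of Theorems \ref{main} and \ref{classes}]
We have $\mu_n|S^n|=2(2\pi)^k$. So Lemma \ref{euler} and Proposition \ref{alg} give
\[
|\chi^\perp(f)|\leq(2\pi)^{-k}\lambda\mu_n(2n)^{-k}\,\W(f)=2\W(f)/w_n ,
\]
which is \eqref{ineq}. For a Lagrangian immersion the normal and tangent bundles are isomorphic. Thus every Lagrangian sphere has $|\chi^\perp|=2$, and Lemma \ref{model} shows that equality holds for $\Phi$.

Suppose that $n\geq6$ and that equality holds, with $f$ as in the last part of Theorem \ref{main}. Then $\II$ is everywhere standard, and $f$ is not totally umbilic. Let $U$ be a component of the set of non-umbilic points. By Proposition \ref{rigid} we may assume, after a M\"obius transformation, that $f(U)\subset\Sigma^*$. The boundary points of $U$ are umbilic, and $\Sigma^*$ has no umbilic points. So $f(\partial U)\subset\{0\}$, by the continuity of $|\II^\circ|$. Hence $\partial U$ is finite, and $U=\Sigma\setminus\partial U$. The map $f:U\to\Sigma^*$ is then a proper local diffeomorphism onto a simply connected manifold, and so it is a diffeomorphism. The two ends of $U$ correspond to two points of $\partial U$. Thus $f$ is a reparametrisation of $\Phi$, and Theorem \ref{main} is proved.

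The lower bounds in Theorem \ref{classes} are cases of \eqref{ineq}. For the upper bound in (2), replace the angle $\lambda^{-1}\arcsin|y|^\lambda$ near each end by a function that vanishes for $|y|\leq\delta$ and is unchanged for $|y|\geq2\delta$. A standard cutoff does this with a $C^2$ error of order $\delta^{\lambda-1}$. The result is a smooth Lagrangian sphere, and its energy tends to $w_n$ as $\delta\to0$.

For (1), the case $j=0$ is given by the round sphere. Otherwise we use connected sums by inversion, as in \cite{Kusner,BK}. Start with one of the smooth spheres just constructed, and choose a point of it that is not a double point. Near that point, write the sphere as a graph over its tangent plane, and cut off the graphing function so that it vanishes on a ball of radius $\delta'$. The second derivatives stay bounded, so the energy changes by $O(\delta'^{\,n})$, and $\chi^\perp$ is unchanged. Inversion about the chosen point gives an immersion of $\R^n$ that agrees with an affine plane outside a compact set.

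Insert $|j|$ translates of this immersion into one copy of the plane, in disjoint balls. Then invert about a point that is not on the image. The outcome is a smooth immersion of $S^n$. Both $|\II^\circ|^ndV$ and the Euler form are M\"obius invariant and vanish on the flat part. So this immersion has $|\chi^\perp|=2|j|$, and its energy is as close as we please to $|j|w_n$. A reflection of $\R^{2n}$ changes the sign of $\chi^\perp$ if necessary.

Finally let $n\geq6$ and $j\neq0$. By Theorem \ref{main}, a minimiser that is smooth away from its umbilic points is a M\"obius image of $\Phi$. This forces $|j|=1$, and by Lemma \ref{model} the minimiser is not smooth. Conversely, $\Phi$ and its mirror image attain the value $w_n$ in the classes $j=\pm1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} M. Bauer and E. Kuwert, \textit{Existence of minimizing Willmore surfaces of prescribed genus}, Int. Math. Res. Not. (2003), 553--576.

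\bibitem{Bryant} R.L. Bryant, \textit{A duality theorem for Willmore surfaces}, J. Differential Geom. \textbf{20} (1984), 23--53.

\bibitem{CU} I. Castro and F. Urbano, \textit{Willmore surfaces of $\R^4$ and the Whitney sphere}, Ann. Global Anal. Geom. \textbf{19} (2001), 153--175.

\bibitem{Chen} B.-Y. Chen, \textit{Some conformal invariants of submanifolds and their applications}, Boll. Un. Mat. Ital. \textbf{10} (1974), 380--385.

\bibitem{CGS} S.N. Curry, A.R. Gover, and D. Snell, \textit{Conformal submanifolds, distinguished submanifolds, and integrability}, arXiv:2309.09361.

\bibitem{DH} J. Dadok and R. Harvey, \textit{The Pontryagin $4$-form}, Proc. Amer. Math. Soc. \textbf{127} (1999), 3175--3180.

\bibitem{Friedrich} T. Friedrich, \textit{On surfaces in four-spaces}, Ann. Global Anal. Geom. \textbf{2} (1984), 257--287.

\bibitem{GT} J. Ge and Z. Tang, \textit{A proof of the DDVV conjecture and its equality case}, Pacific J. Math. \textbf{237} (2008), 87--95.

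\bibitem{GMM} H. Gluck, D. Mackenzie, and F. Morgan, \textit{Volume-minimizing cycles in Grassmann manifolds}, Duke Math. J. \textbf{79} (1995), 335--404.

\bibitem{GLW} Z. Guo, H. Li, and C.P. Wang, \textit{The second variational formula for Willmore submanifolds in $S^n$}, Results Math. \textbf{40} (2001), 205--225.

\bibitem{HM} R. Harvey and F. Morgan, \textit{The faces of the Grassmannian of three-planes in $\R^7$}, Invent. Math. \textbf{83} (1986), 191--228.

\bibitem{HuLi} Z. Hu and H. Li, \textit{Willmore Lagrangian spheres in the complex Euclidean space $\C^n$}, Ann. Global Anal. Geom. \textbf{25} (2004), 73--98.

\bibitem{Kusner} R. Kusner, \textit{Comparison surfaces for the Willmore problem}, Pacific J. Math. \textbf{138} (1989), 317--345.

\bibitem{LS} R. Lashof and S. Smale, \textit{On the immersion of manifolds in Euclidean space}, Ann. of Math. \textbf{68} (1958), 562--583.

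\bibitem{LeeYeon} J. Lee and E. Yeon, \textit{The Lagrangian Willmore conjecture in $\C^2$}, arXiv:2611.39701.

\bibitem{LiYau} P. Li and S.-T. Yau, \textit{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. \textbf{69} (1982), 269--291.

\bibitem{Lu} Z. Lu, \textit{Normal scalar curvature conjecture and its applications}, J. Funct. Anal. \textbf{261} (2011), 1284--1308.

\bibitem{MN} F.C. Marques and A. Neves, \textit{Min-max theory and the Willmore conjecture}, Ann. of Math. \textbf{179} (2014), 683--782.

\bibitem{MQ} V. Mathai and D. Quillen, \textit{Superconnections, Thom classes, and equivariant differential forms}, Topology \textbf{25} (1986), 85--110.

\bibitem{NW} R. Ni and P. Wang, \textit{The Willmore conjecture for $2$-tori in the $n$-sphere}, arXiv:2612.14351.

\bibitem{NWX} R. Ni, P. Wang, and Z. Xie, \textit{On the Willmore energy of flat $n$-tori in $\R^N$ and Chen's conjecture for $n$-tori}, arXiv:2609.36491.

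\bibitem{Pinkall} U. Pinkall, \textit{Inequalities of Willmore type for submanifolds}, Math. Z. \textbf{193} (1986), 241--246.

\bibitem{Smale} S. Smale, \textit{The classification of immersions of spheres in Euclidean spaces}, Ann. of Math. \textbf{69} (1959), 327--344.

\bibitem{Wang} C.P. Wang, \textit{Moebius geometry of submanifolds in $S^n$}, Manuscripta Math. \textbf{96} (1998), 517--534.

\bibitem{Wintgen} P. Wintgen, \textit{Sur l'in\'egalit\'e de Chen--Willmore}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{288} (1979), A993--A995.

\end{thebibliography}
\end{document}
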